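\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PH}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\sJ}{\mathsf J}
\newcommand{\per}{\mathcal T}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The sharp range of exponents for time-periodic Navier--Stokes flow
with a drift term}
\author{Claude}
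\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The time-periodic Navier--Stokes equations in $\R^3$ with a non-zero drift
are studied for forces in $L^q\cap L^r$. We show that every sufficiently small
force has exactly one physically reasonable weak solution if and only if
$q\le\frac43$ and $r\ge\frac53$. In this range the solution is strong, it is
unique among all weak solutions obeying the energy inequality, and a force of
any size is allowed once the drift is large. Outside this range there are
arbitrarily small, smooth, compactly supported forces with two smooth solutions.
\end{abstract}

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{NS}
\partial_tu-\Delta u-\lambda\partial_1u+\nabla\mathfrak p+u\cdot\nabla u=f,
\qquad \Div u=0\qquad\text{in }\R^3\times\R,
\end{equation}
in which $u$, $\mathfrak p$ and $f$ have period $\per>0$ in time and
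$\lambda\ne0$. It is the whole-space model of a viscous flow seen from a body
in uniform translation.

\textsc{Kyed} \cite[Theorem 2.3]{K1} proved that \eqref{NS} has a strong
solution if $f$ is small in $L^q\cap L^r$ with $1<q\le\frac65$ and
$4<r<\infty$. He also proved its uniqueness among the weak solutions that
satisfy the energy inequality and whose oscillatory part has bounded kinetic
energy. His existence proof extends to $q\le\frac43$, but his uniqueness proof
needs $u\in L^\infty_tL^3_x$. Strong solutions for small data in exterior
domains were subsequently obtained by \textsc{Galdi} and \textsc{Kyed}
\cite{GK} and by \textsc{Eiter} and \textsc{Galdi} \cite{EG}. \textsc{Eiter}
\cite{E} gave regularity criteria for weak solutions, again under the
assumption on the kinetic energy. For $\lambda=0$, small solutions in critical
spaces are due to \textsc{Yamazaki} \cite{Ya} and \textsc{Fujii} \cite{F1},
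among others. For steady plane flow, large forces were treated at large drift by
\textsc{Guillod}, \textsc{Korobkov} and \textsc{Ren} \cite{GKR}.

In the negative direction, secondary flows have long been obtained by
bifurcation in confined geometries; see \textsc{Velte} \cite{Ve}.
\textsc{Albritton}, \textsc{Bru\'e} and \textsc{Colombo} \cite{ABC}, building
on work of \textsc{Vishik}, turned an unstable vortex into non-uniqueness for
the initial-value problem with a singular force. \textsc{Fujii} \cite{F2}
constructed rough non-unique steady solutions for $\lambda=0$. These results do
not address smooth solutions of \eqref{NS} with small forces.

We determine the exact range of exponents in which the existence and uniqueness
statement of \cite{K1} holds. It is $q\le\frac43$, $r\ge\frac53$. Existence in
this range is a short contraction argument in the spirit of the works above. The
main new points are uniqueness up to both endpoints, with no assumption on the
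kinetic energy, and the failure of uniqueness beyond either endpoint.

The counterexamples consist of an amplifier and a feedback. The amplifier is a
compactly supported flow in which disturbances grow exponentially. Its output
returns very weakly to its input. For $r<\frac53$ the amplifier is tiny and the
signal returns in later periods. For $q>\frac43$ it is long and steady, and the
pressure carries the signal upstream. The loss is a power of the scale, so an
amplifier of logarithmic length compensates for it. To build the amplifier we
use the anisotropic kinetic alpha effect of \textsc{Frisch}, \textsc{She} and
\textsc{Sulem} \cite{FSS}, with a tensor decomposition of the kind familiar
from convex integration. For a rigorous use of the related magnetic alpha effect
see \cite{CSV}.

\section{Statement of the main results}

Let $\T:=\R/\per\Z$ and $G:=\R^3\times\T$. Periodic functions are regarded as
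functions on $G$. We write $\cP$ for the mean in time and $\cP_\bot:=I-\cP$.
The space $D^{1,2}_{0,\sigma}$ consists of the solenoidal fields in $L^6(\R^3)$
with gradient in $L^2$.

\begin{defn}
A field $U\in L^2(\T;D^{1,2}_{0,\sigma})$ is a \emph{weak solution} to
\eqref{NS} if
\begin{equation}\label{weak}
\int_G-U\cdot\partial_t\Phi+\nabla U:\nabla\Phi-\lambda\partial_1U\cdot\Phi
+(U\cdot\nabla U)\cdot\Phi=\int_Gf\cdot\Phi
\end{equation}
for all solenoidal $\Phi\in C_0^\infty(G)^3$. It is \emph{of Leray type} if
also $f\cdot U\in L^1(G)$ and
\begin{equation}\label{EI}
\int_G|\nabla U|^2\le\int_Gf\cdot U .
\end{equation}
It is \emph{physically reasonable} if it is of Leray type and
$\cP_\bot U\in L^\infty(\T;L^2(\R^3))$.
\end{defn}

The last class is the uniqueness class of \cite{K1}. For $1<q<2$ and
$q\le r<\infty$, a solution is called \emph{strong of class $(q,r)$} if, with
$v:=\cP u$, $w:=\cP_\bot u$ and a suitable pressure,
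\begin{equation}\label{class}
\begin{gathered}
v\in L^{\frac{2q}{2-q}},\quad \nabla v\in L^{\frac{4q}{4-q}},\quad
\partial_1v\in L^q,\quad \mathfrak p\in L^q(\T;L^{\frac{3q}{3-q}}),\\
\nabla^2v,\ w,\ \nabla w,\ \nabla^2w,\ \partial_tw,\ \nabla\mathfrak p
\in L^q\cap L^r .
\end{gathered}
\end{equation}
This is the solution class of \cite{K1}. We put
$Y:=L^{4/3}(G)^3\cap L^{5/3}(G)^3$.

\begin{thm}\label{Thm1}
Let $\per,\lambda_0>0$. There is $\varepsilon_0=\varepsilon_0(\per,\lambda_0)>0$,
and for each $f\in Y$ there is $\lambda_f>0$, with the following property.
Suppose that
\[
\text{either}\quad |\lambda|\ge\lambda_0\ \text{ and }\ \norm f_Y\le\varepsilon_0,
\qquad\text{or}\quad |\lambda|\ge\lambda_f .
\]
Then \eqref{NS} has exactly one weak solution of Leray type. It is physically
reasonable and satisfies \eqref{EI} with equality. It is strong of class
$(q,r)$ for all $q\in(1,\frac43]$ and $r\in[\frac53,\infty)$ such that
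$f\in L^q\cap L^r$.
\end{thm}

No smallness is required in $L^q\cap L^r$ itself, and $\varepsilon_0$ does not
deteriorate as $|\lambda|\to\infty$. The next two theorems show that neither
exponent can be improved.

\begin{thm}\label{Thm2}
Let $\lambda\neq0$ and $\per>0$. There are
\begin{enumerate}
\item[(i)] forces $f_n\in C_0^\infty(G)^3$ with $f_n\to0$ in $L^p(G)$ for all
$1\le p<\frac53$,
\item[(ii)] time-independent forces $f_n\in C_0^\infty(\R^3)^3$ with $f_n\to0$
in $W^{k,p}(\R^3)$ for all $k$ and all $\frac43<p\le\infty$,
\end{enumerate}
for each of which \eqref{NS} has two distinct smooth solutions. Both are
physically reasonable, satisfy \eqref{EI} with equality, and are strong of class
$(q,r)$ for all $q\in(1,\frac43]$, $r\in[\frac53,\infty)$. In case (ii) both
are steady.
\end{thm}

\begin{thm}\label{Thm3}
Let $\frac43<q\le r\le\infty$. The forces for which \eqref{NS} has a weak
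solution form a meagre subset of $L^q(G)^3\cap L^r(G)^3$.
\end{thm}

\begin{cor}\label{Cor}
Let $\lambda\ne0$, $\per>0$ and $1\le q\le r\le\infty$. The following are
equivalent.
\begin{enumerate}
\item[(a)] Every sufficiently small $f\in L^q\cap L^r$ has exactly one
physically reasonable solution.
\item[(b)] Every $f\in C_0^\infty(G)^3$ that is sufficiently small in
$L^q\cap L^r$ has at most one smooth physically reasonable solution.
\item[(c)] $q\le\frac43$ and $r\ge\frac53$.
\end{enumerate}
\end{cor}

\begin{rem}
By Theorem \ref{Thm2}, uniqueness fails for general smooth forces, whatever
$\lambda\neq0$ and $\per$ are. We do not decide whether, for fixed $\lambda$,
every large smooth force has at least one strong solution. The finite-time blowup
with smooth forcing due to OpenAI (see \cite{LR}) does not by itself settle this,
since one singular periodic solution need not exclude a regular one.
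\end{rem}

\section{Notation}

Passing to $\sqrt\per\,u(\sqrt\per x,\per t)$ replaces $(\per,\lambda)$ by
$(1,\lambda\sqrt\per)$, so we assume $\per=1$. The norm of
$L^{a,p}:=L^a(\T;L^p(\R^3))$ is $\norm\cdot_{a,p}$, and
$\norm\cdot_p:=\norm\cdot_{p,p}$. The space $X$ consists of the solenoidal
fields with
\[
\norm u_X:=\norm u_4+\norm u_5+\norm{\nabla u}_2+\norm{\nabla u}_{5/2}<\infty .
\]
By H\"older's inequality, $\norm{u\cdot\nabla v}_Y\le\norm u_X\norm v_X$.

We write $a\odot b:=a\otimes b+b\otimes a$. The Helmholtz projection is $\PH$,
the heat kernel is $h_t$, and $\Gamma(x):=(4\pi|x|)^{-1}$. The kernel of
$e^{t\Delta}\PH$ is
\[
\cO(x,t)=h_t(x)I+\nabla^2\int_t^\infty h_s(x)\,ds,\qquad
|\partial_t^k\nabla^j\cO|\le C(|x|+\sqrt t)^{-3-j-2k},
\]
and $\cO=0$ for $t<0$. For a symmetric matrix $\sigma$, the vector
$\nabla\cO\,\sigma$ has components $\partial_j\cO_{il}\sigma_{lj}$. Constants in
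Section \ref{SecRef} and Subsection \ref{SecPos} depend only on the exponents
and on a lower bound $\lambda_0$ for $|\lambda|$.

\section{Reformulation as an integral equation}\label{SecRef}

For $\nu\ge1$ let $L_\nu:=\partial_t-\nu\Delta-\lambda\partial_1$ and
$E_\nu(s):=e^{s(\nu\Delta+\lambda\partial_1)}$, which is convolution with
$h_{\nu s}(\cdot+\lambda se_1)$. The index is omitted when $\nu=1$. For $g$
defined on $G$ put
\begin{gather*}
Ng(t):=\int_0^1E(s)g(t-s)\,ds,\qquad
R_\nu g(t):=\int_1^\infty E_\nu(s)g(t-s)\,ds,\\
S:=N+R,\qquad Dg(t):=\int_0^\infty e^{-s}E(s)g(t-s)\,ds=(L+1)^{-1}g(t).
\end{gather*}

\begin{lem}\label{Lin}
Let $j\in\{0,1\}$ and $1<p\le\tilde p<\infty$.
\begin{enumerate}
\item[(a)] If $\frac1p-\frac1{\tilde p}\le\frac{2-j}5$, then
$\norm{\nabla^jNg}_{\tilde p}\le C\norm g_p$. Moreover
\[
\norm{Ng}_{\infty,p}\le C\norm g_{1,p},\qquad
\norm{Ng}_{3,2}\le C\norm g_{1,3/2},\qquad
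\norm{Ng}_{\infty,3}\le C\norm g_{5/3}.
\]
The same estimates hold for $D$.
\item[(b)] If $\frac1p-\frac1{\tilde p}=\frac{2-j}4$, then
$\norm{\nabla^jR_\nu g}_{\infty,\tilde p}\le C\nu^{-\frac{2+j}4}\norm g_{1,p}$.
For $\nu=1$ this also holds if $\frac1p-\frac1{\tilde p}>\frac{2-j}4$.
\end{enumerate}
In particular, $S\PH:Y\to X$ is bounded.
\end{lem}

\begin{proof}
(a) The kernel of $\nabla^jN$ lies in $L^1(G)$ and in weak $L^{5/(3+j)}(G)$,
with norms independent of $\lambda$. Young's inequality gives the first
estimate. The next two follow from $\norm{E(s)}_{p\to p}\le1$ and
$\norm{E(s)}_{3/2\to2}\le Cs^{-1/4}$. The last one is dual to the classical
bound
$\norm{e^{s\Delta}\phi}_{L^{5/2}(\R^3\times(0,\infty))}\le C\norm\phi_{3/2}$.
That bound follows by integrating
$|e^{s\Delta}\phi|\le C\min(\phi^*,s^{-1}\norm\phi_{3/2})$, where $\phi^*$ is
the maximal function. For $D$, sum over the intervals $n<s<n+1$.

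(b) By periodicity, $|\nabla^jR_\nu g(t)|\le\int_0^1k_a*|g(t-a)|\,da$ with
\[
k_a(x):=\sum_{n\ge1}\big|\nabla^jh_{\nu(n+a)}(x+\lambda(n+a)e_1)\big| .
\]
Let $A>0$. The terms with $n\le A$ have total $L^1$ norm at most
$C\nu^{-1}(\nu A)^{1-j/2}$. With $\varrho^2:=\nu\max(A,1)\ge1$, the sum of the
others is at most
\[
C\sum_n\big(|x_1+\lambda(n+a)|+\varrho\big)^{-3-j}\le C\varrho^{-2-j}
\le C_1(\nu A)^{-1-j/2}=:\mu .
\]
Chebyshev's inequality gives $|\{k_a>2\mu\}|\le C\nu^{-1}\mu^{-4/(2+j)}$, and
$\mu>0$ is arbitrary. So $k_a$ has norm at most $C\nu^{-(2+j)/4}$ in weak
$L^{4/(2+j)}(\R^3)$. It is also bounded. Young's inequality concludes the proof.
\end{proof}

\begin{lem}\label{Rep}
Let $V$ be a finite sum of fields from spaces $L^{1,p}$ with $p<\infty$. Let
$g\in L^{1,p}$ for some $1<p<2$, and $F\in L^{1,2}$. If $L_\nu V=g+\Div F$, then
$E_\nu(1)V=R_\nu g+R_\nu\Div F$. Moreover $LSg=g$, and $LV=g$ implies $V=Sg$.
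\end{lem}

\begin{proof}
For integers $k\geq1$ we have
$L_\nu\int_1^kE_\nu(s)g(\cdot-s)\,ds=E_\nu(1)g-E_\nu(k)g$, and the last term
tends to zero. Thus $L_\nu R_\nu g=E_\nu(1)g$. The same holds for $\Div F$, and
likewise $LSg=g$. The symbol of $L_\nu$ vanishes only at the origin of
$\R^3\times\Z$. A tempered solution of $L_\nu z=0$ is therefore a polynomial in
$x$, and it vanishes if it is a sum as in the statement.
\end{proof}

Let $U$ be a weak solution with $f\in Y$. Then $U\cdot\nabla U\in L^{1,3/2}$.
The distribution $LU-\PH(f-U\cdot\nabla U)$ is solenoidal and annihilates curls,
so it is harmonic in $x$. Its mollifications are sums of $L^p$ functions with
$p<\infty$, so it vanishes. Hence
\begin{equation}\label{IE}
LU=\PH(f-U\cdot\nabla U),\qquad U=S\PH(f-U\cdot\nabla U).
\end{equation}

We shall quote two results from \cite{K1}. The first goes back to \cite{K2} and
\cite[Theorem VII.4.1]{Ga}.
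\begin{enumerate}
\item[(K1)] If $1<q<2$, $q\le r<\infty$ and $g\in L^q\cap L^r$, then
$Lu+\nabla\mathfrak p=g$, $\Div u=0$ has a solution satisfying \eqref{class}
\cite[Lemmas 5.5, 5.6, 5.8]{K1}.
\item[(K2)] If $f\in C_0^\infty(G)^3$, a strong solution of class $(q,r)$ with
$q\le\frac43$ and $r>8$ is smooth \cite[Theorem 2.4, Corollary 2.5]{K1}.
\end{enumerate}

\section{Proof of main theorems}

\subsection{Existence and uniqueness}\label{SecPos}

For $f\in Y$ put $w_f:=D\PH f$ and
\[
\eta=\eta(f):=\norm{w_f}_X+\norm{w_f}_{\infty,4/3}+\norm{w_f}_{\infty,3}.
\]
By Lemma \ref{Lin}, $\eta\le C\norm f_Y$ and $\norm{w_f}_Y\le C\eta$. Since
$Lw_f=\PH f-w_f$,
\begin{equation}\label{u0}
u_0:=S\PH f=w_f+Sw_f,\qquad\norm{u_0}_X\le C\eta .
\end{equation}
Let $\mathcal D$ be the set of fields whose Fourier transform is smooth and
compactly supported in $\{\xi_1\ne0\}\times\Z$. It is dense in $Y$ and invariant
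under $\PH$ and $S$.

The first lemma controls an arbitrary weak solution by a power less than two of
its Dirichlet norm. The use of a Neumann series to gain decay is borrowed from
the steady theory; compare \cite[Section X.6]{Ga}.

\begin{lem}\label{Int}
Let $U$ be a weak solution with $f\in Y$, and $A:=\norm{\nabla U}_2$. Then
\begin{equation}\label{L4}
\norm U_{2,4}\le C(1+A)^{1/2}(A+\eta),
\end{equation}
and $U\in L^4(G)+L^{5/2}(G)=Y^*$.
\end{lem}

\begin{proof}
The field $V:=U-u_0$ solves
$L_\nu V=-\PH(U\cdot\nabla U)-(\nu-1)\Delta V$ for every $\nu\ge1$. Write
$e^{\nu\Delta}=\tau E_\nu(1)$, where $\tau$ is a translation. Lemma \ref{Rep}
gives $U=b+\mathcal MU$ with
\[
\mathcal Mz:=-\tau R_\nu\PH(z\cdot\nabla U),\qquad
b:=u_0+(V-e^{\nu\Delta}V)-(\nu-1)\tau R_\nu\Delta V .
\]
By Lemma \ref{Lin}(b) with $p=\frac43$ and $p=\frac32$, the norm of $\mathcal M$
on $L^{2,4}$ and on $L^{2,6}$ is at most $C_2\nu^{-1/2}A$. Choose
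$\nu:=1+4C_2^2A^2$. The heat kernel estimates give
\begin{equation}\label{high}
\norm{z-e^{\nu\Delta}z}_{2,4}\le C\nu^{1/8}\norm{\nabla z}_2 ,
\end{equation}
and $\norm{R_\nu\Delta V}_{\infty,4}\le C\nu^{-3/4}\norm{\nabla V}_2$. Hence
$\norm b_{2,4}\le C\nu^{1/4}(A+\eta)$. Since $U\in L^{2,6}$, we have
$U=\sum_k\mathcal M^kb$ in $L^{2,6}$. The series also converges in $L^{2,4}$,
which proves \eqref{L4}.

It follows that $U\cdot\nabla U\in L^{1,4/3}\cap L^{1,3/2}$. Therefore
$U+N\PH(U\cdot\nabla U)\in L^4(G)$ by \eqref{IE}. The field
$N\PH(U\cdot\nabla U)$ then lies in $L^{2,4}$, and in $L^{3,2}$ by Lemma
\ref{Lin}(a). By interpolation it lies in $L^{5/2}(G)$.
\end{proof}

\begin{lem}\label{Comp}
Let $f,g\in Y$, $\Div g=0$ and $z:=Sg$. Then
$\norm{\nabla z}_2^2=\int_Gg\cdot z$, and every weak solution $U$ of Leray type
satisfies
\begin{equation}\label{rel}
\norm{\nabla(U-z)}_2^2\le\int_G(\PH f-g)\cdot(U-z)+\int_G(U\cdot\nabla U)\cdot z .
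\end{equation}
\end{lem}

\begin{proof}
If $g\in\mathcal D$, then $z$ is a Schwartz function. The first identity is then
clear, and testing \eqref{IE} with $z$ gives
\[
2\int_G\nabla U:\nabla z=\int_Gf\cdot z+\int_Gg\cdot U-\int_G(U\cdot\nabla U)\cdot z .
\]
Every term is continuous in $g\in Y$. Indeed, $U\in Y^*$ and
$U\cdot\nabla U\in L^{1,3/2}\cap L^{1,4/3}$, while $z=Ng+Rg$ is controlled in $X$
and in $L^{\infty,3}+L^{\infty,4}$. So both identities hold for all solenoidal
$g\in Y$. Combine them with \eqref{EI}. Finally, $f$ may be replaced by $\PH f$
because $U-z\in Y^*$ is solenoidal.
\end{proof}

\begin{lem}\label{Pers}
Let $f\in Y$, and let $u\in X$ solve $u=S\PH(f-u\cdot\nabla u)$. Then $u$ is
physically reasonable and satisfies \eqref{EI} with equality. It is strong of
class $(q,r)$ whenever $1<q\le\frac43$, $\frac53\le r<\infty$ and
$f\in L^q\cap L^r$.
\end{lem}

\begin{proof}
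Put $g:=f-u\cdot\nabla u\in Y$, and let $p\in[q,r]$ with $p<2$. By Lemma
\ref{Lin}, the map $\phi\mapsto(S\PH\phi)\cdot H$ has norm at most
$C_p(\norm H_2+\norm H_{5/2})$ on $L^p(G)$. Split $\nabla u=H+H'$, with $H'$
bounded and compactly supported, and with $H$ so small that this norm is less
than one on $L^p$ and on $L^{4/3}$. Then
\[
g+(S\PH g)\cdot H=f-u\cdot H'\in L^p\cap L^{4/3},
\]
and the Neumann series gives $g\in L^p$.

If $r\ge2$ we continue with Lemma \ref{Lin}. Suppose $g\in L^p$ for all
$p\in[\frac43,p_0)$, where $p_0=2$, $\frac52$ or $5$. Then
$u\cdot\nabla u\in L^p$ for all $p\in[\frac43,p_1)$, where $p_1=\frac52$, $5$ or
$\infty$, respectively. After at most three steps $g\in L^q\cap L^r$. By (K1)
and Lemma \ref{Rep}, $u$ is strong of class $(q,r)$.

In particular $(L+1)\cP_\bot u\in Y$, so
$\cP_\bot u\in L^{\infty,4/3}\cap L^{\infty,3}\subset L^{\infty,2}$ by the
estimates for $D$. For solenoidal $v_1,v_2,v_3\in L^4(\R^3)$ with gradients in
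$L^2$, a cut-off argument gives
\begin{equation}\label{anti}
\int_{\R^3}(v_1\cdot\nabla v_2)\cdot v_3=-\int_{\R^3}(v_1\cdot\nabla v_3)\cdot v_2 .
\end{equation}
The energy equality follows from this and the first identity of Lemma \ref{Comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
If $f\in\mathcal D$, the Fourier transform of $w_f$ tends to zero in
$C_0^\infty$ as $|\lambda|\to\infty$. Since $\eta\le C\norm f_Y$ uniformly in
$\lambda$, it follows that $\eta(f)\to0$ as $|\lambda|\to\infty$ for every
$f\in Y$. It therefore suffices to prove the assertions when
$|\lambda|\ge\lambda_0$ and $\eta\le1$ is small in terms of $\lambda_0$.

By \eqref{u0}, the contraction principle gives $u\in X$ with
$u=u_0-S\PH(u\cdot\nabla u)$ and $\norm u_X\le C\eta$. Lemma \ref{Pers} applies
to $u$. With $g:=w_f-\PH(u\cdot\nabla u)$ we have $\norm g_Y\le C\eta$ and
\begin{equation}\label{split}
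u=(w_f+Ng)+Rg,\qquad \norm{w_f+Ng}_{\infty,3}+\norm{Rg}_{\infty,4}\le C\eta .
\end{equation}

Let $U$ be any weak solution of Leray type, and $A:=\norm{\nabla U}_2$. We first
show that $A$ is small. Apply \eqref{rel} to $z=w_f=S(\PH f-w_f)$ and use
\eqref{L4}:
\[
\tfrac12A^2-\eta^2\le\norm{w_f}_{\infty,4/3}\norm U_{2,4}
+C\norm{w_f}_{\infty,3}A^2\le C\eta(\eta+A+A^2).
\]
For small $\eta$ this gives $A\le C\eta$.

Next put $Z:=U-u$. As in \cite{K1}, we compare energies. Apply \eqref{rel} to
$z=u$. By \eqref{anti}, used for almost every $t$, and by \eqref{split},
\begin{equation}\label{Z1}
\norm{\nabla Z}_2^2\le\int_G(Z\cdot\nabla Z)\cdot u
\le C\eta\norm{\nabla Z}_2\big(\norm{\nabla Z}_2+\norm Z_{2,4}\big).
\end{equation}
On the other hand, $LZ=-\PH(Z\cdot\nabla U+u\cdot\nabla Z)$. Lemmas \ref{Rep} and
\ref{Lin}(b), together with \eqref{high} for $\nu=1$, give
\[
\norm Z_{2,4}\le C\norm{\nabla Z}_2+C\big(A\norm Z_{2,4}
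+\norm u_{2,4}\norm{\nabla Z}_2\big).
\]
The left side is finite and $A\le C\eta$, so
$\norm Z_{2,4}\le C\norm{\nabla Z}_2$. For small $\eta$, \eqref{Z1} forces $Z=0$.
\end{proof}

\subsection{Amplifier and feedback}

We work in dimension $d=3$ and $d=2$ at the same time. For $d=2$ the space
$\R^d$ is the $(x_2,x_3)$-plane, fields still have three components, and
$\partial_1=0$. Put
\begin{align*}
d=3:&\qquad \sJ:=\diag(1,-1,-1),\quad e:=e_1,\quad Q:=\diag(2,-1,-1),\\
d=2:&\qquad \sJ:=\diag(1,1,-1),\quad e:=e_2,\quad Q:=e_1\odot e_2 .
\end{align*}
A field is \emph{symmetric} if it is fixed by $(\sJ_*v)(x):=\sJ v(\sJ x)$. A
\emph{profile} is a field $b=\curl\Psi$, where $\Psi(x,t)$ is smooth, vanishes
for $x$ outside a ball, and satisfies $\sJ_*\Psi=(\det\sJ)\Psi$. Profiles are
symmetric. Time-independent profiles are dense in the space $\mathcal L$ of
symmetric solenoidal fields in $L^2(\R^d)$. We consider on $\mathcal L$ the
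equation
\begin{equation}\label{lin}
\partial_ty-\Delta y+\PH\Div(b\odot y)=0 .
\end{equation}

\begin{lem}\label{Unst}
There is a $1$-periodic profile $V$ such that the map $M:y(0)\mapsto y(1)$ of
\eqref{lin} with $b=V$ has spectral radius $\rho>1$ on $\mathcal L$.
\end{lem}

\begin{proof}
For $d=2$ we use only fields with vanishing first component, so all vectors in
this proof lie in $\R^d$. We shall use the following principle twice. Let $T(z)$,
$\operatorname{Re}z>0$, be a holomorphic family of compact operators with
$\norm{T(z)}\to0$ as $z\to+\infty$. Assume that $T(z_0)$ has a non-zero fixed
vector. Let $T_k$ be compact holomorphic families that are uniformly bounded
near $z_0$ and converge there to $T$ in norm. Then for large $k$ the operator
$T_k(z_k)$ has a non-zero fixed vector for some $z_k\to z_0$. Indeed, $I-T$ is
invertible on small circles around $z_0$ by the analytic Fredholm theorem. If
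$I-T_k$ were invertible inside such a circle for infinitely many $k$, the
maximum principle would bound the inverses at $z_0$, which is impossible.

\emph{Step 1. There are $w\in L^2\setminus\{0\}$ and a smooth compactly
supported field $\cA$ of linear maps from vectors to symmetric matrices with}
\begin{equation}\label{eff}
(1-\Delta)w=\PH\Div(\cA w).
\end{equation}
Take a radial $\varphi\in C_0^\infty(B_1)$ with integral one, and an invertible,
symmetric, trace-free matrix $Q_0$. For $|x|\ge1$ the field
$w_0:=\PH\Div(\varphi Q_0)$ is a non-zero multiple of
$\nabla(|x|^{-d-2}Q_0x\cdot x)$, which has no zeros. Choose solenoidal
$v_c\in C_0^\infty(B_2)$, linear in $c\in\R^d$, with $\Delta v_c=c$ on $B_1$. By
Sard's theorem there is a small $c$ for which $w:=w_0+\Delta v_c$ has only
finitely many zeros, all non-degenerate. We have $(1-\Delta)w=\PH\Div\sigma$ with
\[
\sigma:=(1-\Delta)(\varphi Q_0+\nabla v_c+\nabla v_c^{\top})\in C_0^\infty .
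\]
For orthonormal vectors $a,b$ and $\phi\in C_0^\infty$, the tensor
$\partial_b^2\phi\,a\otimes a-\partial_a\partial_b\phi\,a\odot b
+\partial_a^2\phi\,b\otimes b$
is divergence free. It equals $a\otimes a$ wherever $\phi=\frac12(b\cdot x)^2$.
Subtracting such tensors, we may assume that $\sigma$ vanishes at the zeros of
$w$. Near a zero the components of $w$ are local coordinates, so there
$\sigma=\cA w$ with smooth $\cA$. Elsewhere take $\cA=\sigma\otimes w/|w|^2$. A
partition of unity gives \eqref{eff}.

\emph{Step 2. Decomposition of $\cA$.}
The maps $w\mapsto(k\cdot w)\zeta\otimes\zeta$ with $k\perp\zeta$, together with
the maps $w\mapsto(k\cdot w)I$, span all linear maps into symmetric matrices. To
see this, let $\Theta$ be a tensor, symmetric in its last two slots, that
annihilates them. The quadratic map $P(\zeta):=\Theta(\cdot,\zeta,\zeta)$ is
parallel to $\zeta$, so $P(\zeta)=(c\cdot\zeta)\zeta$ for some vector $c$. Then
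$c=\sum_jP(e_j)=0$.

Multiples of $I$ are removed by $\PH\Div$. Every $C_0^\infty$ function is a
difference of two squares of such functions, and a sign can be absorbed in $k$.
So we may assume that
\[
\cA w=\sum_{j=1}^J2a_j^2\,(k_j\cdot w)\,\zeta_j\otimes\zeta_j ,
\]
with real $a_j\in C_0^\infty$ and unit vectors $k_j\perp\zeta_j$.

\emph{Step 3. Realization of $\cA$ by travelling waves.}
For a large integer $\mu$ put $\kappa_j:=\sqrt{2\pi j}\,\mu$ and
\begin{gather*}
v_j:=-i\kappa_j^{-1/2}\curl\big(a_je^{i\kappa_jk_j\cdot x}\zeta_j\times k_j\big)
=\kappa_j^{1/2}e^{i\kappa_jk_j\cdot x}\big(a_j\zeta_j+O(\mu^{-1})\big),\\
V_0:=\sum_j\big(v_je^{i\kappa_j^2t}+\bar v_je^{-i\kappa_j^2t}\big).
\end{gather*}
Let $B$ be a ball containing the supports of the $a_j$. On
$L^2(\R^d\times\R/\mu^{-2}\Z)$ consider the compact operator
\[
T(z)w:=-(\partial_t+z-\Delta)^{-1}\PH\Div(V_0\odot w).
\]
Non-zero time frequencies have modulus at least $2\pi\mu^2$, and
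$|V_0|\le C\mu^{1/2}$. For $|z-1|\le\frac12$ we therefore have
\[
\norm{\cP_\bot T}\le C\mu^{-1/2},\qquad\norm{\cP T}\le C\mu^{1/2},\qquad
\cP T\cP=0 .
\]
Eliminating $\cP_\bot w$, we see that $T(z)$ has a non-zero fixed vector if the
operator
\[
\cP T(I-\cP_\bot T)^{-1}\cP_\bot T
=(z-\Delta)^{-1}\PH\Div\,1_B\,\cA_\mu(z)+O(\mu^{-1/2})
\]
on time-independent fields has one. Here $\cA_\mu(z)w$ is the sum over $j$ of
\[
\bar v_j\odot(i\kappa_j^2+z-\Delta)^{-1}\PH\Div(v_j\odot w)
\]
and of the same term with $v_j,\bar v_j,i\kappa_j^2$ replaced by
$\bar v_j,v_j,-i\kappa_j^2$.

Conjugate the middle operator by $e^{i\kappa_jk_j\cdot x}$ and multiply it by
$\kappa_j$. Its symbol is then uniformly bounded and converges pointwise to the
map $\sigma\mapsto\frac i{1+i}(I-k_j\otimes k_j)\sigma k_j$. In the second term
the factor is $\frac{-i}{1-i}$. The two factors add up to $1$, and
$(\zeta_j\odot w)k_j=(k_j\cdot w)\zeta_j$. Hence $\cA_\mu(z)$ is uniformly
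bounded, and it converges strongly to $\cA$, together with its adjoint. Since
$(z-\Delta)^{-1}\PH\Div1_B$ is compact, the reduced operator converges in norm
to $(z-\Delta)^{-1}\PH\Div\cA$. By \eqref{eff} and the principle above, we can
fix $\mu$ so that $T(z)$ has a non-zero fixed vector for some $z$ near $1$.

\emph{Step 4. Symmetrization.}
Let $\tau$ be the translation by $he_3$, and put $V:=\tau V_0+\sJ_*\tau V_0$. As
$h\to\infty$ we have $1_B\tau^{-1}\sJ_*\tau\to0$ strongly, so
\[
1_B(I+\tau^{-1}\sJ_*\tau)T(z)\to1_BT(z)\quad\text{in norm}.
\]
Since $T=T1_B$, the principle applies again. For large $h$ the left side has a
fixed vector $w'\ne0$ for some $z$ with $\operatorname{Re}z>0$. The field
$w:=(I+\sJ_*)\tau T(z)w'$ is symmetric and satisfies $1_B\tau^{-1}w=w'$. Hence
$e^{zt}w$ is a non-zero solution of \eqref{lin} with $b=V$. As $w$ has period
one, $e^z$ is an eigenvalue of $M$.
\end{proof}

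For a ball $B$ centred at the origin put $\Omega_n:=B\times(-1,n+1)$. Let $\cH_n$
be the real space of symmetric fields in $L^2(\Omega_n)$. For $-1\le j\le n$ let
$\chi_j$ be the indicator of $j<t<j+1$. A profile $b_n$ supported in $\Omega_n$
defines a compact Volterra operator on $\cH_n$, and its resolvent, by
\[
K_nw(t):=-\int_{-1}^te^{(t-s)\Delta}\PH\Div(b_n\odot w)(s)\,ds,\qquad
\cR_n:=(I-K_n)^{-1}.
\]

\begin{lem}\label{Amp}
There are $\rho>1$, an integer $m\ge0$, a number $\gamma\ne0$ of any prescribed
sign, a ball $B$, and, for infinitely many $n$, profiles $b_n=\curl\Psi_n$ with
the following properties. The potentials $\Psi_n\in C_0^\infty(\Omega_n)$ are
bounded in every $C^k$ uniformly in $n$. With $\Lambda_n:=n^m\rho^n$,
\begin{equation}\label{amp}
\norm{\chi_i\cR_n\chi_j}\le Cn^m\rho^{i-j},\qquad
\frac1{\Lambda_n}\int_{\Omega_n}b_n\cdot Q\cR_ne\longrightarrow\gamma .
\end{equation}
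\end{lem}

\begin{proof}
Take $V$, $M$ and $\rho$ from Lemma \ref{Unst}. By Duhamel's formula
$M-e^\Delta$ is compact, since $e^{s\Delta}\PH\Div1_B$ is compact for $s>0$ and
has norm $O(s^{-1/2})$. So the spectral subspace $W$ of $M$ belonging to
$|z|=\rho$ is finite-dimensional, and the rest of the spectrum lies in a smaller
disc. The Jordan form shows that $\norm{M^n}\asymp n^m\rho^n$ for some $m$. Along
a subsequence, $M^n/\Lambda_n$ converges in norm to an operator $\Pi\ne0$ with
range in $W$. Write $M_W$ for the restriction of $M$ to $W$.

Let $b_n$ equal $b^-$ for $-1<t<0$, $V$ for $0<t<n$, and $b^+(\cdot,t-n)$ for
$n<t<n+1$. The profiles $b^\pm$ will not depend on $n$, and for the moment we
allow jumps at $t=0$ and $t=n$. For $h\in\cH_n$ we have $\cR_nh=h+y$, where $y$
solves \eqref{lin} with right-hand side $-\PH\Div(b_n\odot h)$ and $y(-1)=0$.
Energy estimates on unit intervals and the bound on $M^k$ give the first part of
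\eqref{amp}.

Now take $h=e$. Then $y^-:=y(0)$ depends only on $b^-$, and $y(k+1)=My(k)+y^*$
for $0\le k<n$, where $y^*$ depends only on $V$. By dominated convergence, for
each fixed $k\geq0$,
\[
\frac{y(n-k)}{\Lambda_n}\to M_W^{-k}y_\infty,\qquad
y_\infty:=\Pi y^-+\sum_{l\ge1}M_W^{-l}\Pi y^* ,
\]
and the left side is $O(\rho^{-k})$ uniformly in $n$. The limit in \eqref{amp}
therefore exists and has the form
\[
\gamma=\gamma_0(y_\infty)+\int_0^1\!\!\int b^+\cdot Qy^+ .
\]
Here the linear functional $\gamma_0$ depends only on $V$, and $y^+$ solves
\eqref{lin} with $b=b^+$ and $y^+(0)=y_\infty$.

We choose $b^\pm$ so that $\gamma\ne0$. For $b^-=\epsilon v$, with $v$ a profile
compactly supported in $-1<t<0$,
\[
y^-=-\epsilon\int_{-1}^0e^{-s\Delta}(e\cdot\nabla v)(s)\,ds+O(\epsilon^2).
\]
These integrals are dense in $\mathcal L$. Indeed, if $\phi\in\mathcal L$ is
orthogonal to all of them, then $e\cdot\nabla e^{-s\Delta}\phi=0$, so $\phi=0$.
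Since $\Pi\neq0$, we can fix $b^-$ with $y_\infty\ne0$.

For $b^+=\epsilon v$, with $v$ compactly supported in $0<t<1$, the derivative of
$\gamma$ at $\epsilon=0$ is $\int_0^1\int v\cdot Qe^{t\Delta}y_\infty$. The
matrix $Q$ commutes with $\sJ$. If this derivative vanished for all $v$, then
$Q\hat y_\infty=\alpha(\xi)\xi$ for a scalar function $\alpha$, while
$\xi\cdot\hat y_\infty=0$. For $d=3$ this gives $\alpha\,\xi\cdot Q^{-1}\xi=0$.
For $d=2$ the third component gives $\alpha\xi_3=0$. In both cases $\alpha=0$
almost everywhere, and then $y_\infty=0$, a contradiction. So we can fix $b^+$
with $\gamma\ne0$.

By the energy estimate, $\gamma$ is continuous under bounded almost everywhere
convergence of $b^\pm$ with fixed support. We add to $b^\pm$ the field
$\vartheta(t)V$, where $\vartheta$ is a cut-off equal to one near $t=0$ with very
short support. Then $b_n$ is smooth, and still $\gamma\neq0$.

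Finally, reflect $b_n$ in the plane $x_1=0$. This reverses $e$ and preserves $Q$
if $d=3$. It preserves $e$ and reverses $Q$ if $d=2$. In both cases $\gamma$
changes sign.
\end{proof}

Let $\mathcal C$ be the space of symmetric constant fields. It is spanned by
$e_1$ if $d=3$, and by $e_1,e_2$ if $d=2$.

\begin{lem}\label{Feed}
In the setting of Lemma \ref{Amp}, let $\cK_n=K_n+\Sigma_n+F_n$ be compact
operators on $\cH_n$. Suppose that $\Sigma_n$ takes values in $\mathcal C$, and
that
\begin{gather}
|\Sigma_nw|\le\frac C{\Lambda_n}\sum_j\norm{\chi_jw},\qquad
e\cdot\Sigma_nw=\frac2{\gamma\Lambda_n}\int_{\Omega_n}b_n\cdot Qw,\label{F1}\\
n^m\sum_{i,j}\rho^{j-i}\norm{\chi_iF_n\chi_j}\longrightarrow0 .\label{F2}
\end{gather}
Then, for large $n$, $\cK_n$ has a real eigenvalue greater than one of odd
algebraic multiplicity.
\end{lem}

\begin{proof}
Use the norm $|h|_*:=\sum_j\rho^{-j}\norm{\chi_jh}$, and omit the index $n$. By
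\eqref{amp}, $\norm{\chi_j\cR h}\le Cn^m\rho^j|h|_*$. Hence
\[
|F\cR h|_*\le o(1)|h|_*,\qquad|\Sigma\cR h|\le C|h|_*,\qquad
|c|_*\le C|c|\quad(c\in\mathcal C).
\]
We factor
\[
I-\cK=(I-P)(I-F\cR)(I-K),\qquad P:=\Sigma\cR(I-F\cR)^{-1}.
\]
The last two factors have Leray--Schauder index $1$, because $F\cR$ is small and
$K$ has no non-zero eigenvalue. The operator $P$ takes values in $\mathcal C$,
and on $\mathcal C$ it equals $\Sigma\cR+o(1)$. Thus $P|_{\mathcal C}$ is bounded
and $e\cdot Pe\to2$. If $d=2$, then $\Div(b_n\odot e_1)=0$, so $\cR e_1=e_1$ and
$Pe_1\to0$. In both cases $\det(I-P|_{\mathcal C})\to-1$. So $I-\cK$ is
invertible with index $-1$. This means that the eigenvalues of $\cK$ in
$(1,\infty)$ have odd total multiplicity.
\end{proof}

\subsection{Non-uniqueness}

We return to $G$. Let $\bar u\in C_0^\infty(G)^3$ be solenoidal, symmetric with
respect to one of the two matrices $\sJ$, and supported in a bounded symmetric
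open set $\Omega$. Put
\[
\cG w:=-S\PH\Div(\bar u\odot w).
\]
Let $\cH$ be the space of symmetric fields in $L^2(\Omega)$, let $\iota$ denote
restriction to $\Omega$, and put $\cK:=\iota\cG$ on $\cH$. If $\bar u$ is steady,
we take $\Omega=\Omega'\times\T$ and admit only steady fields.

\begin{lem}\label{Bif}
Suppose that $\cK$ is compact and has a real eigenvalue $z>1$ of odd algebraic
multiplicity. Then, for some $\theta\in(0,1)$, the force
$f:=\theta L\bar u+\theta^2\bar u\cdot\nabla\bar u$ has two distinct solutions
with all the properties listed in Theorem \ref{Thm2}. They are steady if
$\bar u$ is.
\end{lem}

\begin{proof}
For $w\in\cH$ we have $\cG w\in L^2(G)$ by Lemma \ref{Lin}, and
$\nabla\cG w\in L^2(G)$ by Plancherel's theorem. Hence
$\Div(\bar u\odot\cG w)\in Y$. So $\cG\cK$ maps $\cH$ boundedly into the space
$X_*$ of symmetric (and, where applicable, steady) fields in $X$. The operator
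$\cG\iota$ is bounded on $X_*$, and $(\cG\iota)^3=(\cG\cK)\cK\iota$ is compact.
The maps $\iota$ and $\cG$ send the generalized eigenspaces of $\cG\iota$ and
$\cK$ at $z$ injectively into each other. So $z$ has the same odd multiplicity
for $\cG\iota$.

The field $u=\theta\bar u+w$ solves $u=S\PH(f-u\cdot\nabla u)$ if and only if
\[
w=\theta\,\cG\iota w-S\PH(w\cdot\nabla w).
\]
The last term is a bounded quadratic map on $X_*$. We apply Krasnosel'skii's
bifurcation theorem in the following form \cite[\S28]{De}. If a bounded operator
$A$ on a real Banach space has a compact power and a real eigenvalue $z\neq0$ of
odd algebraic multiplicity, and $\mathcal B$ is a bounded quadratic map, then
$w=\theta Aw+\mathcal B(w)$ has solutions with $w\ne0$ arbitrarily close to
$(\theta,w)=(1/z,0)$. (After Lyapunov--Schmidt reduction to the generalized
eigenspace, the Brouwer degree at $w=0$ changes sign at $\theta=1/z$.) This gives
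two solutions $\theta\bar u$ and $\theta\bar u+w$ in $X$. Lemma \ref{Pers} and
(K2) give the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}(i)]
Take $d=3$. For $\ell>0$ with $\ell^2(n+2)<\frac12$, embed $\Omega_n$ in $G$ by
\[
(y,s)\mapsto(\ell y-\lambda\ell^2se_1,\ \ell^2s).
\]
Let $\Omega$ be the image. Put $\bar u:=\ell^{-1}b_n(y,s)$ on $\Omega$ and
$\bar u:=0$ elsewhere, and identify $\cH$ with $\cH_n$. In the integral defining
$S$, separate the contribution of the current period from those of the earlier
ones. This gives
\begin{gather*}
\cK w(y,s)=K_nw(y,s)+\ell^4\int_{\Omega_n}
H\big(\ell(y-y'),\ell^2(s-s')\big)(b_n\odot w)(y',s')\,dy'ds',\\
H(x,t):=-\sum_{k\ge1}\nabla\cO(x+\lambda ke_1,t+k).
\end{gather*}
The function $H$ is bounded and Lipschitz for $|t|\le\frac12$, so $\cK$ is
compact. Define $\Sigma_nw:=\ell^4H(0,0)\int_{\Omega_n}b_n\odot w$. By symmetry
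it lies in $\mathcal C$.

To compute it, let $\phi:=\int_t^\infty h_s\,ds$, so that $\Delta\phi=-h_t$. On
the $x_1$-axis,
\[
\partial_1\partial_2^2\phi=\partial_1\partial_3^2\phi=\beta(x_1,t)
:=\int_t^\infty\frac{x_1}{4s^2}\,h_s(x_1e_1)\,ds,\qquad
\partial_1^3\phi=-\partial_1h_t-2\beta .
\]
Therefore $e_1\cdot\nabla\cO\,\sigma=-\beta\,Q:\sigma$ on the axis, and
\[
e_1\cdot\Sigma_nw=2\kappa\ell^4\int_{\Omega_n}b_n\cdot Qw,\qquad
\kappa:=\sum_{k\ge1}\beta(\lambda k,k).
\]
All terms of $\kappa$ have the sign of $\lambda$, so $\kappa\ne0$. Choose
$\gamma$ with the same sign, and put $\ell^4:=(\kappa\gamma\Lambda_n)^{-1}$. Then
$\ell$ is exponentially small in $n$, and \eqref{F1} holds. The kernel of
$F_n:=\cK-K_n-\Sigma_n$ is $O(\ell^4(\ell+n\ell^2))=O(\ell^5)$. The expression
in \eqref{F2} is thus $O(\Lambda_n\ell^5)=O(\ell)$.

Lemmas \ref{Feed} and \ref{Bif} now yield, for large $n$, a force $f_n$ with two
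solutions. It is $O(\ell^{-3})$ and is supported on a set of measure
$O(n\ell^5)$. Hence $\norm{f_n}_p\le Cn^{1/p}\ell^{5/p-3}\to0$ for $p<\frac53$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}(ii)]
If $u$ is a steady solution for $\lambda=-1$, then $-\lambda u(-\lambda x)$ is
one for the drift $\lambda$ and the rescaled force. So we assume $\lambda=-1$.
Take $d=2$ and $\gamma>0$, and put
\[
\delta^3:=\frac{4\pi n^3}{\gamma\Lambda_n},\qquad s:=\delta^2x_1,\qquad
y:=\delta(x_2,x_3).
\]
The variable $x_1$ now plays the role of time, and $\delta$ is exponentially
small in $n$. Define
\[
\bar u:=\curl_x[\Psi_n(y,s)]=\delta\,\tilde b_n(y,s),\qquad
\tilde b_n:=b_n+\delta\,e_1\times\partial_s\Psi_n ,
\]
and identify $\cH$ with $\cH_n$. The operator $\cK$ is compact, being a
convolution with a locally integrable kernel on a bounded set. Let
\[
\Sigma_nw:=-\frac{\delta^3}{3n^3}\nabla^3\Gamma(-e_1)\int_{\Omega_n}b_n\odot w
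\ \in\mathcal C ,
\]
with the same contraction as for $\nabla\cO$. Since
$\partial_1\partial_2^2\Gamma(-e_1)=-\frac3{4\pi}$, we have
\[
e_2\cdot\Sigma_nw=\frac{\delta^3}{2\pi n^3}\int_{\Omega_n}b_n\cdot Qw .
\]
So \eqref{F1} holds. It remains to verify \eqref{F2} for
$F_n:=\cK-K_n-\Sigma_n$.

\emph{Blocks with $j\le i+1$.} Let $(\omega,k)$ be dual to $(s,y)$. Then $\cK w$
is obtained from $\tilde b_n\odot w$ by the multiplier
\[
m_\delta(\omega,k)=\frac{a(\xi)}{i\omega+|\xi|^2},\qquad\xi:=(\delta\omega,k),
\qquad a(\xi)\sigma:=-i\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big)\sigma\xi .
\]
Likewise $K_nw$ is obtained from $b_n\odot w$ by $m_0$. The function $a$ is
Lipschitz, so
\[
|m_\delta-m_0|\le\frac{C\delta|\omega|}{|\omega|+|\xi|^2}
+\frac{C|k|\delta^2\omega^2}{(|\omega|+|\xi|^2)(|\omega|+|k|^2)}\le C\delta,
\]
where we used $\delta|\omega||k|\le|\xi|^2$. The blocks of the operator with
symbol $m_0$ are uniformly bounded. Also $\tilde b_n-b_n=O(\delta)$ and
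$\Lambda_n^{-1}=O(\delta)$. Hence $\norm{\chi_iF_n\chi_j}\le C\delta$, and these
blocks contribute $O(n^{m+1}\delta)$ to \eqref{F2}.

\emph{Blocks with $j\ge i+2$.} Here $\chi_iK_n\chi_j=0$. On steady fields the
kernel of $S\PH\Div$ is $\int_0^\infty\nabla\cO(x-te_1,t)\,dt$. From
$\cO=h_tI+\nabla^2\Gamma-\int_0^t\nabla^2h_s\,ds$ we get
$|\nabla\cO(x,t)-\nabla^3\Gamma(x)|\le Ct|x|^{-6}$. For $x_1<0$ it follows that
\[
\int_0^\infty\nabla\cO(x-te_1,t)\,dt=\frac{\nabla^3\Gamma(-e_1)}{3|x_1|^3}
+O\Big(\frac{1+|x_2|+|x_3|}{|x_1|^4}\Big).
\]
We have $dx=\delta^{-4}dy\,ds$ and $\bar u=\delta\tilde b_n$. So for $s'-s\ge1$
the kernel of $\cK$, acting on $(\tilde b_n\odot w)(y',s')$, is
\[
-\frac{\delta^3}{3(s'-s)^3}\nabla^3\Gamma(-e_1)+O(\delta^4).
\]
Write $j-i=n+1-l$ with $l\ge0$. There are at most $l+1$ such pairs $(i,j)$. For
each of them $|s'-s-n|\le l+2$ and $s'-s\ge1$. Treating $l\le n/2$ and $l>n/2$
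separately, we find $|(s'-s)^{-3}-n^{-3}|\le C(l+2)^4n^{-4}$. These blocks
therefore contribute at most
\[
C\Lambda_n\sum_{l\ge0}(l+1)\rho^{-l}\big(\delta^3(l+2)^4n^{-4}+\delta^4\big)
\le C\big(n^{-1}+n^3\delta\big).
\]
This proves \eqref{F2}.

Lemmas \ref{Feed} and \ref{Bif} yield a steady force $f_n$ with two steady
solutions. The force and all its derivatives are $O(\delta^3)$, and its support
has measure $O(n\delta^{-4})$. Hence
$\norm{f_n}_{W^{k,p}}\le C_kn^{1/p}\delta^{3-4/p}\to0$ for $p>\frac43$.
\end{proof}

\subsection{Non-existence and conclusion}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Fix a non-zero field $\Phi=(0,\partial_3\psi,-\partial_2\psi)$ with
$\psi\in C_0^\infty(B_1)$. For $n\ge2$ put $\Phi_n(x):=\Phi(x_1/n^2,x_2/n,x_3/n)$.
This field is solenoidal and supported in the cylinder
$Z_n:=\{|x_1|<n^2,\ x_2^2+x_3^2<n^2\}$. We have
$\sup_x\int_{Z_n}\Gamma(x-y)\,dy\le Cn^2\log n$. Schur's test for
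$1_{Z_n}(-\Delta)^{-1}1_{Z_n}$ therefore gives
\[
\norm v_{L^2(Z_n)}\le Cn\sqrt{\log n}\,\norm{\nabla v}_2
\qquad(v\in D^{1,2}_{0,\sigma}).
\]
Moreover $\norm{\nabla\Phi_n}_2\le Cn$ and
$\norm{\partial_1\Phi_n}_2+\norm{\Phi_n}_\infty\le C$. Suppose that $f$ has a
weak solution $U$. Insert $\Phi_n$ in \eqref{weak} and integrate the drift term
by parts. This gives
\[
\Big|\int_Gf\cdot\Phi_n\Big|\le C\big(\norm{\nabla U}_2+\norm{\nabla U}_2^2\big)
\,n\sqrt{\log n}.
\]
On the other hand, the choice $f=\Phi_n$ shows that the functional
$f\mapsto\int_Gf\cdot\Phi_n$ has norm at least $cn^{4-4/q}$ on $L^q\cap L^r$.
Since $4-\frac4q>1$, the Banach--Steinhaus theorem shows that
$\int_Gf\cdot\Phi_n=O(n\sqrt{\log n})$ only for a meagre set of $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
If (c) holds, then $L^q\cap L^r$ embeds in $Y$, and Theorem \ref{Thm1} gives (a).
Clearly (a) implies (b). Finally, (b) is contradicted by Theorem \ref{Thm2}(i)
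if $r<\frac53$, and by Theorem \ref{Thm2}(ii) if $q>\frac43$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABC} D. Albritton, E. Bru\'e, M. Colombo. Non-uniqueness of Leray
solutions of the forced Navier--Stokes equations. \emph{Ann. of Math.} 196
(2022).
\bibitem{CSV} M. Coti Zelati, M. Sorella, D. Villringer. Alpha-unstable flows
and the fast dynamo problem. arXiv:2504.00855.
\bibitem{De} K. Deimling. \emph{Nonlinear Functional Analysis}. Springer, 1985.
\bibitem{E} T. Eiter. On the regularity of weak solutions to time-periodic
Navier--Stokes equations in exterior domains. arXiv:2212.00429.
\bibitem{EG} T. Eiter, G. P. Galdi. New results for the Oseen problem with
applications to the Navier--Stokes equations in exterior domains.
arXiv:1904.01527.
\bibitem{FSS} U. Frisch, Z. S. She, P. L. Sulem. Large-scale flow driven by the
anisotropic kinetic alpha effect. \emph{Physica D} 28 (1987).
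\bibitem{F1} M. Fujii. Time-periodic solutions to the Navier--Stokes equations
on the whole space including the two-dimensional case. arXiv:2312.10878.
\bibitem{F2} M. Fujii. Sharp non-uniqueness for the Navier--Stokes equations in
scaling critical spaces. arXiv:2602.19846.
\bibitem{Ga} G. P. Galdi. \emph{An Introduction to the Mathematical Theory of
the Navier--Stokes Equations. Steady-State Problems}. 2nd ed., Springer, 2011.
\bibitem{GK} G. P. Galdi, M. Kyed. Time-periodic flow of a viscous liquid past a
body. arXiv:1609.09829.
\bibitem{GKR} J. Guillod, M. Korobkov, X. Ren. Existence and uniqueness for
plane stationary Navier--Stokes flows with compactly supported force.
arXiv:2111.11042.
\bibitem{K1} M. Kyed. Existence and regularity of time-periodic solutions to the
three-dimensional Navier--Stokes equations. arXiv:1309.5786.
\bibitem{K2} M. Kyed. Maximal regularity of the time-periodic linearized
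Navier--Stokes system. \emph{J. Math. Fluid Mech.} 16 (2014).
\bibitem{LR} Z. Lei, X. Ren. A simplified proof of finite-time blowup of
Navier--Stokes with smooth forcing. arXiv:2611.41379.
\bibitem{Ve} W. Velte. Stabilit\"at und Verzweigung station\"arer L\"osungen der
Navier--Stokesschen Gleichungen beim Taylorproblem. \emph{Arch. Rational Mech.
Anal.} 22 (1966).
\bibitem{Ya} M. Yamazaki. The Navier--Stokes equations in the weak-$L^n$ space
with time-dependent external force. \emph{Math. Ann.} 317 (2000).
\end{thebibliography}
\end{document}
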